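\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Normal products and the quantum vertex algebra\\[3pt]
of the double Yangian of $sl_2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
H.~Li proved that the universal vacuum module $V_q$ for the centerless
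double Yangian $DY_q(sl_2)$ is a nondegenerate quantum vertex algebra,
that $DY_q(sl_2)$-modules are $V_q$-modules, and that
$DY_q^\infty(sl_2)$-modules are $V_q$-modules-at-infinity. We give a
short, self-contained proof of these results. On a module for either
algebra, a product of the currents $e(x)$ and $f(x)$ is an explicit
rational function times a symmetric Laurent series. This fact identifies
$V_q$ with a polynomial algebra and gives all vertex operators, on $V_q$
and on both kinds of modules, by one formula. Nondegeneracy then reduces
to polynomial interpolation.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main theorem
of Li's paper \cite{li-inf}, together with its companion theorem on
modules-at-infinity. These theorems relate the centerless double Yangian
of $sl_2$ to quantum vertex algebras over $\C$ in the sense of
\cite{li-qva1}, a variant of the notion of Etingof and Kazhdan \cite{ek}.

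Let $q$ be a nonzero complex number. The double Yangian has three
currents $e(x),f(x),h(x)$, and a typical relation among them reads
\[
e(x_1)e(x_2)=\frac{x_1-x_2+q}{x_1-x_2-q}\,e(x_2)e(x_1).
\]
Expanding such rational functions at $x_1-x_2=0$ gives an algebra
$DY_q(sl_2)$, and expanding them at infinity gives an algebra
$DY_q^\infty(sl_2)$. By Theorem 2.12 of \cite{li-inf}, the three currents
extend uniquely to a weak quantum vertex algebra structure on the
universal vacuum module $V_q$, this structure is nondegenerate, and the
currents on any $DY_q(sl_2)$-module extend uniquely to a $V_q$-module
structure. By Theorem 4.10 of the same paper, the currents on any
$DY_q^\infty(sl_2)$-module extend uniquely to the structure of a
$V_q$-module-at-infinity.

Li's proof has several layers. The algebra and module structures come
from the general construction theorems of \cite{li-qva1}. A basis of
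$V_q$ of P-B-W type is obtained from two filtrations and an auxiliary
vertex superalgebra with deformed currents. Nondegeneracy is reduced, by
results of \cite{li-qva2}, to that of an associated graded algebra, which
is quoted from \cite{kl}. For modules-at-infinity a second general theory
is developed, concerning compatible subsets of $\Hom(W,W((x^{-1})))$. We
know of no other proof in the literature; the more recent work
\cite{kong-li} treats centrally extended double Yangians over
$\C[[\hbar]]$.

Our proof uses none of these tools. It rests on one fact (Proposition
\ref{pnormal}): there are four explicit Laurent polynomials
$\kappa_{ab}$ such that, on any module for either algebra,
\[
a_1(x_1)\cdots a_n(x_n)
=\prod_{i<j}\kappa_{a_ia_j}(x_i-x_j)\cdot N(x_1,\dots,x_n)
\qquad (a_i\in\{e,f\}),
\]
where $N$ is a Laurent series in all the variables jointly and does not
depend on the order of the factors. The series $N$ thus have the same
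symmetry as products of two commuting generic power series $\xi_e(x)$ and
$\xi_f(x)$. We show that $V_q$ is the polynomial algebra on the
coefficients of $\xi_e$ and $\xi_f$, with $h$ equal to
$\xi_e(0)\xi_f(0)$, and that on every module $W$ of either kind
\[
Y_W\big(\xi_{a_1}(x_1)\cdots\xi_{a_n}(x_n),z\big)=N(z+x_1,\dots,z+x_n).
\]
The axioms, and nondegeneracy, are read off from this formula. Only
elementary formal calculus (\cite{ll}, Chapter 2) is assumed. The general
construction theorems of \cite{li-inf} and its P-B-W basis, which are of
independent interest, are neither used nor reproved.

The ideas involved have precedents. Describing a space spanned by
currents through symmetric functions goes back to Feigin and Stoyanovsky
\cite{fs}. For the free vertex algebras of Roitman \cite{ro} such a
description is given by Dotsenko and Mozgovoy \cite{dm}, and our model of
$V_q$ is a quantum analogue of it. Formula (\ref{eY}) for the vertex
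operators on $V_q$ is a bicharacter twist of a commutative algebra, a
construction due to Borcherds \cite{bo}; see also \cite{ab}, \cite{jklt},
and, for a geometric counterpart, \cite{la}. The factors $x\pm q$ in
$\kappa_{ee}$ and $\kappa_{ff}$ already occur in Li's deformed currents.
Nondegeneracy of the untwisted commutative algebra is known (see
\cite{li-qva2}, \cite{dry}), though we include a proof. What we add is
the observation that $V_q$ is such a twist on the two generators $e,f$
alone, and that normal products prove this and both module statements at
the same time.

There are three further sections. Section 2 constructs the normal
products. Section 3 identifies $V_q$ with a polynomial algebra. Section 4
defines the vertex operators and proves the main theorem.

\section{Algebras $DY_q(sl_2)$, $DY_q^\infty(sl_2)$ and normal products}

In this section we recall the modules for the two algebras and construct
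normal products on them. A sign $\eps\in\{1,-1\}$ lets us treat the two
cases together.

For a vector space $W$ and variables $\x=(x_1,\dots,x_n)$, put
\[
W((\x^\eps))=W[[x_1^\eps,\dots,x_n^\eps]][x_1^{-\eps},\dots,x_n^{-\eps}]
\ \subset\ W((x_1^\eps))\cdots((x_n^\eps)).
\]
The larger space is a vector space over the field
$\C((x_1^\eps))\cdots((x_n^\eps))$, so nonzero polynomials can be
cancelled in both spaces. It contains $a_1(x_1)\cdots a_n(x_n)w$ whenever
$w\in W$ and $a_i(x)\in\Hom(W,W((x^\eps)))$. \emph{A rational function
multiplying such a product is expanded in this field}, the variables
being taken in the order of the factors. For two variables we write
$\iota_{12}$ and $\iota_{21}$ for the expansions in the two orders. For
$F\in W((x_1^\eps,x_2^\eps))$ we have
\begin{equation}\label{edelta}
\Big(\iota_{12}\frac1{x_1-x_2}-\iota_{21}\frac1{x_1-x_2}\Big)F(x_1,x_2)
=\eps\,x_1^{-1}\delta\Big(\frac{x_2}{x_1}\Big)F(x_2,x_2).
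\end{equation}

Fix $q\in\C$ with $q\neq0$, and set
\[
c_e=1,\quad c_f=-1,\quad c_h=0,\qquad g_a(x)=\frac{x+c_aq}{x-c_aq}.
\]

\begin{de}\label{dtype}
A \emph{module of type $\eps$} is a vector space $W$ with three series
$a(x)=\sum_{m\in\Z}a(m)x^{-m-1}\in\Hom(W,W((x^\eps)))$, $a\in\{e,f,h\}$,
such that
\begin{equation}\label{eexch}
a(x_1)b(x_2)=g_b(x_1-x_2)\,b(x_2)a(x_1)
\end{equation}
for $(a,b)=(e,e),(f,f),(h,e),(h,f),(h,h)$, and
\begin{equation}\label{eef}
[e(x_1),f(x_2)]=\eps\,x_1^{-1}\delta\Big(\frac{x_2}{x_1}\Big)h(x_2).
\end{equation}
In a module of type $1$, a \emph{vacuum vector} is a vector $w_0$ with
$a(x)w_0\in W[[x]]$ for $a=e,f,h$.
\end{de}

By our convention, $g_b(x_1-x_2)$ in (\ref{eexch}) lies in
$\C[[x_1,x_2]]$ if $\eps=1$ and in $\C[x_2][[x_1^{-1}]]$ if $\eps=-1$. So
the modules of type $1$ are the $DY_q(sl_2)$-modules of \cite{li-inf},
and those of type $-1$ are the $DY_q^\infty(sl_2)$-modules. In both cases
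$g_b(x_1-x_2)$ contains only nonnegative powers of $x_1^\eps$.

We need a version of the factor theorem.

\begin{lem}\label{ldivide}
Let $M=W((\x^\eps))$ and $F\in M$. If $F$ changes sign when $x_i$ and
$x_j$ are interchanged, then $F\in(x_i-x_j)M$. If $F$ is divisible in $M$
by each of finitely many pairwise nonproportional polynomials of the form
$x_i-x_j+c$, with $i\ne j$ and $c\in\C$, then it is divisible by their
product.
\end{lem}

\begin{proof}
Let $\ell=x_i-x_j+c$. If $\eps=1$ and $c\neq0$, then $\ell$ is invertible
in $\C[[\x]]$, and such factors can be ignored. Otherwise put
$t_k=x_k^\eps$. Up to a unit of $\C((\x^\eps))$, the polynomial $\ell$
equals $t_i-t_j/(1-ct_j)$. Hence the substitution $x_i=x_j-c$, that is,
$t_i=t_j/(1-ct_j)$, is defined on $M$ and has kernel $\ell M$. Taking
$c=0$ gives the first assertion.

Now let $F=pG\in\ell M$, where $G\in M$ and $p$ is a product of linear
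polynomials not proportional to $\ell$. The substitution kills $pG$ and
sends $p$ to a nonzero polynomial, so it kills $G$. Thus $F\in p\ell M$,
and the second assertion follows by induction.
\end{proof}

A \emph{word} is a list $\x=(x_1,\dots,x_n)$ of distinct variables,
$n\ge0$, in which each $x_i$ carries a \emph{color} $a_i\in\{e,f\}$.
Variables keep their colors when a word is reordered. Set
\[
\kappa_{ee}(x)=x(x+q),\quad \kappa_{ff}(x)=x(x-q),\quad
\kappa_{ef}(x)=x^{-1},\quad \kappa_{fe}(x)=-x^{-1}.
\]
For a second word $\y=(y_1,\dots,y_r)$ with colors $b_j$, put
\[
\kappa(\x)=\prod_{i<j}\kappa_{a_ia_j}(x_i-x_j),\qquad
\kappa(\x;\y)=\prod_{i,j}\kappa_{a_ib_j}(x_i-y_j).
\]
The concatenation $\x\y$ satisfies
$\kappa(\x\y)=\kappa(\x)\kappa(\y)\kappa(\x;\y)$.

\begin{de}
On a module of type $\eps$, the \emph{normal product} of a word $\x$ is
\[
N(\x)=\kappa(\x)^{-1}a_1(x_1)\cdots a_n(x_n).
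\]
For the empty word this is the identity operator.
\end{de}

Here is the key fact.

\begin{prop}\label{pnormal}
On any module $W$ of type $\eps$, the series $N(\x)$ lies in
$\Hom(W,W((\x^\eps)))$ and is unchanged when $\x$ is reordered.
\end{prop}

\begin{proof}
Put
\[
P(\x)=\prod_{a_i=e,\ a_j=f}(x_i-x_j)\cdot a_1(x_1)\cdots a_n(x_n).
\]
Let $\x'$ be obtained from $\x$ by exchanging the adjacent entries
$x_i,x_{i+1}$. If their colors differ, then $P(\x)=P(\x')$, since
$(x_1-x_2)[e(x_1),f(x_2)]=0$. If both have color $a$, then
\begin{equation}\label{eP}
P(\x)=g_a(x_i-x_{i+1})P(\x').
\end{equation}

Fix $w\in W$. The powers of $x_i^\eps$ in $P(\x)w$ are bounded below if
$x_i$ is the last entry of $\x$. They are bounded below in $P(\x)w$ if
they are so in $P(\x')w$, because $g_a(x_i-x_{i+1})$ has no negative
powers of $x_i^\eps$. Moving any given variable step by step to the end
of the word, we conclude that $P(\x)w\in M=W((\x^\eps))$.

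Let $\prod'$ denote the product over the pairs $i<j$ with $a_i=a_j$, and
put
\begin{align*}
Q(\x)&={\prod}'(x_i-x_j-c_{a_i}q)\cdot P(\x),\\
\Delta(\x)&={\prod}'(x_i-x_j)(x_i-x_j-q)(x_i-x_j+q).
\end{align*}
Then $Q(\x)=\Delta(\x)N(\x)$. By (\ref{eP}), exchanging two adjacent
entries of the same color changes the sign of $Q$, while exchanging two
of different colors leaves $Q$ unchanged. The same is true of $\Delta$.
In particular, $Q(\x)w$ is antisymmetric in the variables of each color.

For $i<j$ with $a_i=a_j$, the series $Q(\x)w$ is divisible in $M$ by
$x_i-x_j-c_{a_i}q$. By antisymmetry it is also divisible by
$x_i-x_j+c_{a_i}q$ and by $x_i-x_j$. As $q\ne0$, Lemma \ref{ldivide}
gives $Q(\x)w\in\Delta(\x)M$, that is, $N(\x)w\in M$. Since a reordering
multiplies $Q$ and $\Delta$ by the same sign, it leaves $N$ unchanged.
\end{proof}

\begin{coro}\label{cnormal}
Let $W$ be a module of type $\eps$.
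\begin{enumerate}
\item[(a)] $N(\x)N(\y)=\kappa(\x;\y)N(\x\y)$, where $\kappa(\x;\y)$ is
expanded with the variables in the order $\x\y$.
\item[(b)] For the word $(x_1,x_2)$ with colors $(e,f)$, we have
$N(x_1,x_2)|_{x_1=x_2=x}=h(x)$.
\item[(c)] If $\eps=1$ and $w_0$ is a vacuum vector, then
$N(\x)w_0\in W[[\x]]$.
\end{enumerate}
\end{coro}

\begin{proof}
Part (a) follows from $\kappa(\x\y)=\kappa(\x)\kappa(\y)\kappa(\x;\y)$.
In (b), the products $e(x_1)f(x_2)$ and $f(x_2)e(x_1)$ are the two
expansions of $(x_1-x_2)^{-1}N(x_1,x_2)$; now compare (\ref{edelta}) with
(\ref{eef}). In (c), neither $\kappa(\x)^{-1}$ nor $a_n(x_n)w_0$ contains
negative powers of the last variable $x_n$, and by Proposition
\ref{pnormal} any variable can be put last.
\end{proof}

\section{The vacuum module $V_q$ and a polynomial algebra}

In this section we make a polynomial algebra into a module of type $1$
and show that it is $V_q$.

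We first recall the definition of $V_q$ from \cite{li-inf}. Let $T$ be
the free associative algebra on the symbols $a(m)$ for $a\in\{e,f,h\}$
and $m\in\Z$, graded by $\deg a(m)=m$. Let $T_+$ be the sum of its
components of positive degree, and let $d$ be the derivation with
$d(a(m))=-m\,a(m-1)$. Denote by $J$ the left ideal generated by all
$d^kT_+$, $k\ge0$. Each vector of $T/J$ is killed by $a(m)$ for large
$m$, and $V_q$ is the quotient of the $T$-module $T/J$ by the relations
(\ref{eexch}) and (\ref{eef}) with $\eps=1$. It is a module of type $1$
generated by the image $\vac$ of $1$, which is a vacuum vector because
$a(0)=-d(a(1))$. One writes $a$ for the vector $a(-1)\vac$.

Consider the polynomial algebra
\[
A=\C[\xi_{e,k},\ \xi_{f,k}\mid k\ge0]
\]
and the generating series
\[
\xi_a(x)=\sum_{k\ge0}\xi_{a,k}x^k\quad(a=e,f),\qquad
\xi(\x)=\xi_{a_1}(x_1)\cdots\xi_{a_n}(x_n).
\]

\begin{rem}\label{rmaps}
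The coefficients of the series $\xi(\x)$ are the monomials
$\xi_{a_1,k_1}\cdots\xi_{a_n,k_n}$, and two of these are equal only when
they differ by a reordering of the factors. Suppose that $U$ is a vector
space and that a series $G(\x)\in U[[\x]]$ is given for each sequence of
colors, with $G(\x)$ unchanged when the word $\x$ is reordered. Then
there is a unique linear map $A\to U$ sending every $\xi(\x)$ to $G(\x)$.
Linear maps on $A^{\otimes n}$ are defined in the same way, using $n$
words.
\end{rem}

We treat $h$ as an $e$ and an $f$ placed at the same point. Thus we put
$\xi_h(x)=\xi_e(x)\xi_f(x)$, and we extend $\kappa$ by the rules
$\kappa_{hb}=\kappa_{eb}\kappa_{fb}$ and
$\kappa_{ah}=\kappa_{ae}\kappa_{af}$:
\[
\begin{array}{c|ccc}
\kappa_{ab}(x)&b=e&b=f&b=h\\ \hline
a=e&x(x+q)&x^{-1}&x+q\\
a=f&-x^{-1}&x(x-q)&q-x\\
a=h&-x-q&x-q&q^2-x^2
\end{array}
\]
For $a\in\{e,f,h\}$ define $a(x)\in\Hom(A,A((x)))$ by
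\begin{equation}\label{eaction}
a(x)\xi(\y)=\prod_j\kappa_{ab_j}(x-y_j)\cdot\xi_a(x)\xi(\y),
\end{equation}
where the product is expanded in $\C[x,x^{-1}][[\y]]$. By setting a
variable of color $e$ equal to one of color $f$, we see that
(\ref{eaction}) remains true when the color $h$ is allowed in $\y$.
Iterating, we get
\begin{equation}\label{eproduct}
a_1(x_1)\cdots a_n(x_n)\xi(\y)=\kappa(\x)\,\kappa(\x;\y)\,\xi(\x)\xi(\y)
\end{equation}
for all $a_1,\dots,a_n\in\{e,f,h\}$. Here $\kappa(\x)$ is expanded in
$\C((x_1))\cdots((x_n))$, and $\kappa(\x;\y)$ in nonnegative powers of
the $y_j$.

\begin{lem}\label{lA}
With these operators, $A$ is a module of type $1$. Its normal products
are given by
\begin{equation}\label{eNA}
N(\x)\xi(\y)=\kappa(\x;\y)\,\xi(\x)\xi(\y).
\end{equation}
\end{lem}

\begin{proof}
Take $n=2$ in (\ref{eproduct}). The factor $\kappa(\x;\y)\xi(\x)\xi(\y)$
lies in $A((x_1,x_2))[[\y]]$ and does not depend on the order of the two
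operators. For the five pairs in (\ref{eexch}) the table gives
$\kappa_{ab}(x)=g_b(x)\kappa_{ba}(-x)$, which proves (\ref{eexch}). For
the pair $(e,f)$ we have $\kappa_{ef}(x)=\kappa_{fe}(-x)=x^{-1}$, and at
$x_1=x_2$ the factor becomes $h(x_2)\xi(\y)$. So (\ref{edelta}) gives
(\ref{eef}). Finally, (\ref{eNA}) is (\ref{eproduct}) divided by
$\kappa(\x)$.
\end{proof}

\begin{prop}\label{piso}
There is a module isomorphism $V_q\to A$ sending $\vac$ to $1$.
\end{prop}

\begin{proof}
We first show that $J$ kills $1\in A$. On the generating series
$a_1(x_1)\cdots a_n(x_n)$ the derivation $d$ acts as
$\partial=\sum_i\partial/\partial x_i$. Since $\partial\kappa(\x)=0$,
formula (\ref{eproduct}) gives
\[
d^k\big(a_1(x_1)\cdots a_n(x_n)\big)\cdot1=\kappa(\x)\,\partial^k\xi(\x)
\qquad(a_i\in\{e,f,h\}).
\]
By the table, $\kappa_{ab}(x)\in x^{c_ac_b}\C[x]$. So every monomial on
the right has total degree at least
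\[
\sum_{i<j}c_{a_i}c_{a_j}
=\frac12\Big(\sum_i c_{a_i}\Big)^2-\frac12\sum_ic_{a_i}^2\ \ge\ -\frac n2 .
\]
If $m_1+\dots+m_n>0$, the monomial $\prod_ix_i^{-m_i-1}$ has degree less
than $-n$, so its coefficient $d^k(a_1(m_1)\cdots a_n(m_n))\cdot1$ is
zero. Hence $J\cdot1=0$, and by Lemma \ref{lA} there is a module map
$\theta:V_q\to A$ with $\theta(\vac)=1$.

In the other direction, Proposition \ref{pnormal}, Corollary
\ref{cnormal}(c) and Remark \ref{rmaps} give a linear map
$\varphi:A\to V_q$ with $\varphi(\xi(\x))=N(\x)\vac$. Comparing
(\ref{eaction}) with Corollary \ref{cnormal}(a), we see that $\varphi$
commutes with $e(x)$ and $f(x)$. By (\ref{eef}) it commutes with $h(x)$
as well. The module map $\varphi\theta$ fixes the generator $\vac$, so it
is the identity. Also $\theta\varphi(\xi(\x))=N(\x)1=\xi(\x)$ by
(\ref{eNA}), so $\theta\varphi$ is the identity.
\end{proof}

From now on we identify $V_q$ with $A$. Then $\vac=1$, $e=\xi_{e,0}$,
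$f=\xi_{f,0}$ and $h=\xi_{e,0}\xi_{f,0}$.

\section{Quantum vertex algebra $V_q$, modules and modules-at-infinity}

In this section we define the vertex operators, check the axioms and
prove nondegeneracy. The definitions are those of \cite{li-inf}.

A \emph{weak quantum vertex algebra} is a vector space $V$ with a vector
$\vac$ and a linear map $Y(\cdot,z):V\to\Hom(V,V((z)))$ having two
properties. First, $Y(\vac,z)=1$ and $Y(v,z)\vac\in v+zV[[z]]$ for all
$v$. Second, for $u,v\in V$ there are finitely many
$u^{(i)},v^{(i)}\in V$ and $\rho_i\in\C((z))$ with
\begin{align}\label{ejacobi}
&z_0^{-1}\delta\Big(\frac{z_1-z_2}{z_0}\Big)Y(u,z_1)Y(v,z_2)\nonumber\\
&\qquad-z_0^{-1}\delta\Big(\frac{z_2-z_1}{-z_0}\Big)
\sum_i\rho_i(-z_0)Y(v^{(i)},z_2)Y(u^{(i)},z_1)\nonumber\\
&=z_2^{-1}\delta\Big(\frac{z_1-z_0}{z_2}\Big)Y(Y(u,z_0)v,z_2).
\end{align}
It is \emph{nondegenerate} if for each $n\ge1$, with
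$L=\C((z_1))\cdots((z_n))$, the $L$-linear map
\begin{gather*}
Z_n:V^{\otimes n}\otimes L\to V((z_1))\cdots((z_n)),\\
v_1\otimes\dots\otimes v_n\mapsto Y(v_1,z_1)\cdots Y(v_n,z_n)\vac
\end{gather*}
is injective.

Let $Y_W(\cdot,z):V\to\Hom(W,W((z^\eps)))$ be a linear map with
$Y_W(\vac,z)=1$. For $\eps=1$, it makes $W$ a \emph{$V$-module} if for
$u,v\in V$ and $w\in W$ there is $l\in\N$ with
\begin{equation}\label{eassoc}
(z_0+z_2)^lY_W(u,z_0+z_2)Y_W(v,z_2)w=(z_0+z_2)^lY_W(Y(u,z_0)v,z_2)w.
\end{equation}
Applying $\Res_{z_1}z_1^l$ to (\ref{ejacobi}), with $l$ large, shows that
$V$ itself is a $V$-module. For $\eps=-1$, the map $Y_W$ makes $W$ a
\emph{$V$-module-at-infinity} if for $u,v\in V$ there are $k\in\N$ and
$F\in\Hom(W,W((z_1^\eps,z_2^\eps)))$ with
\begin{equation}\label{eF}
\begin{split}
(z_1-z_2)^kY_W(u,z_1)Y_W(v,z_2)&=F(z_1,z_2),\\
z_0^k\,Y_W(Y(u,z_0)v,z_2)&=F(z_2+z_0,z_2).
\end{split}
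\end{equation}
As usual, powers of a binomial are expanded in nonnegative powers of its
second term. Condition (\ref{eF}) makes sense for both signs $\eps$, and
it persists when $k$ is increased.

For $G(\x)\in W((\x^\eps))$, let $G(z+\x)\in W((z^\eps))[[\x]]$ be the
Taylor expansion of $G(z+x_1,\dots,z+x_n)$ in $\x$. If $W$ is a module of
type $\eps$, then by Proposition \ref{pnormal} and Remark \ref{rmaps} the
formula
\begin{equation}\label{eYW}
Y_W(\xi(\x),z)=N(z+\x)
\end{equation}
defines a linear map $Y_W(\cdot,z):V_q\to\Hom(W,W((z^\eps)))$. Setting
$\x=0$ and using Corollary \ref{cnormal}(b), we get
\begin{equation}\label{egen}
Y_W(\vac,z)=1,\qquad Y_W(a,z)=a(z)\quad(a=e,f,h).
\end{equation}
For $W=V_q$ we write $Y$ in place of $Y_W$. By (\ref{eNA}),
\begin{equation}\label{eY}
Y(\xi(\x),z)\xi(\y)=K(z)\,\xi(z+\x)\xi(\y),
\end{equation}
where $K(z)=\kappa(z+\x;\y)\in\C[z,z^{-1}][[\x,\y]]$.

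\begin{prop}\label{pmodule}
Let $W$ be a module of type $\eps$. Then $Y_W$ satisfies condition
(\ref{eF}). If $\eps=1$, it also satisfies condition (\ref{eassoc}).
\end{prop}

\begin{proof}
Replacing $\x$ by $z_1+\x$ and $\y$ by $z_2+\y$ in $N(\x\y)$ gives a
series
\[
H(z_1,z_2)\in\Hom\big(W,W((z_1^\eps,z_2^\eps))\big)[[\x,\y]].
\]
Multiply Corollary \ref{cnormal}(a) by the denominator of
$\kappa(\x;\y)$ and make the same replacement. The denominator becomes a
polynomial whose value at $\x=\y=0$ is, up to sign, a power of
$z_1-z_2$. It is therefore invertible in
$\C((z_1^\eps))((z_2^\eps))[[\x,\y]]$. Dividing by it, we obtain
\begin{equation}\label{ewick}
Y_W(\xi(\x),z_1)Y_W(\xi(\y),z_2)=\big(\iota_{12}K(z_1-z_2)\big)H(z_1,z_2).
\end{equation}
On the other hand, $Y_W(\xi(\x)\xi(\y),z_2)=H(z_2,z_2)$ by (\ref{eYW}).
Replacing $\x$ by $z_0+\x$ and using (\ref{eY}), we obtain
\begin{equation}\label{eiterate}
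Y_W\big(Y(\xi(\x),z_0)\xi(\y),z_2\big)=K(z_0)H(z_2+z_0,z_2).
\end{equation}

By linearity it suffices to prove (\ref{eF}) when $u\otimes v$ is the
coefficient of a monomial $\mathfrak m$ in $\xi(\x)\otimes\xi(\y)$.
Choose $k$ so that the coefficients in $z^kK(z)$ of the finitely many
divisors of $\mathfrak m$ are polynomials in $z$. Let $F$ be the
coefficient of $\mathfrak m$ in $(z_1-z_2)^kK(z_1-z_2)H(z_1,z_2)$. Then
$F\in\Hom(W,W((z_1^\eps,z_2^\eps)))$, and (\ref{ewick}) and
(\ref{eiterate}) give (\ref{eF}).

Now let $\eps=1$ and $w\in W$. Choose $l$ so that $z_1^lF(z_1,z_2)w$ has
no negative powers of $z_1$. The substitutions $z_1=z_0+z_2$ and
$z_1=z_2+z_0$ agree on this series. By (\ref{eF}) they yield $z_0^k$
times the two sides of (\ref{eassoc}).
\end{proof}

\begin{prop}\label{pwqva}
The triple $(V_q,Y,\vac)$ is a weak quantum vertex algebra.
\end{prop}

\begin{proof}
By (\ref{eY}) we have $Y(\vac,z)=1$ and $Y(\xi(\x),z)\vac=\xi(z+\x)$,
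which is the first property. For the second, keep the notation of the
preceding proof, with $W=V_q$. Put
$K'(z)=\kappa(\y;z+\x)\in\C[z,z^{-1}][[\x,\y]]$. As $N(\y\x)=N(\x\y)$,
formula (\ref{ewick}) with the two words interchanged reads
\[
Y(\xi(\y),z_2)Y(\xi(\x),z_1)=\big(\iota_{21}K'(z_1-z_2)\big)H(z_1,z_2).
\]
From $\kappa_{aa}(x)=g_a(x)\kappa_{aa}(-x)$ and
$\kappa_{ef}(x)=\kappa_{fe}(-x)$ we get $K(z)=R(z)K'(z)$, where
\[
R(z)=\prod_{a_i=b_j}g_{a_i}(z+x_i-y_j)\in\C[[z,\x,\y]].
\]
The coefficient of $\mathfrak m$ in
$R(z_1-z_2)Y(\xi(\y),z_2)Y(\xi(\x),z_1)$ is a finite sum
\[
B=\sum_i\rho_i(z_2-z_1)Y(v^{(i)},z_2)Y(u^{(i)},z_1),
\qquad\rho_i\in\C[[z]].
\]
Increase $k$ so that the coefficients in $z^kK'(z)$ of the divisors of
$\mathfrak m$ are also polynomials. Then $(z_1-z_2)^kB=F(z_1,z_2)$.
In view of this and (\ref{eF}), multiplying the identity
\[
z_0^{-1}\delta\Big(\frac{z_1-z_2}{z_0}\Big)
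-z_0^{-1}\delta\Big(\frac{z_2-z_1}{-z_0}\Big)
=z_2^{-1}\delta\Big(\frac{z_1-z_0}{z_2}\Big)
\]
by $z_0^{-k}F(z_1,z_2)$ gives (\ref{ejacobi}). The case of general $u,v$
follows by linearity.
\end{proof}

\begin{prop}\label{pnondeg}
The weak quantum vertex algebra $V_q$ is nondegenerate.
\end{prop}

\begin{proof}
For words $\x^1,\dots,\x^n$ put
$\Xi=\xi(\x^1)\otimes\dots\otimes\xi(\x^n)$. Iterating (\ref{eY}), we get
\[
Z_n(\Xi)=\Lambda\prod_{i}\xi(z_i+\x^i),\qquad
\Lambda=\prod_{i<j}\kappa(z_i+\x^i;z_j+\x^j)\in L[[\x^1,\dots,\x^n]].
\]
The series $\Lambda$ has nonzero constant term and is unchanged when any
of the words is reordered. By Remark \ref{rmaps}, the rules
$\Xi\mapsto\Lambda^{\pm1}\Xi$ define mutually inverse $L$-linear
operators on $A^{\otimes n}\otimes L$. So it suffices to prove that the
$L$-linear map $\Xi\mapsto\prod_i\xi(z_i+\x^i)$ is injective. This map is
an algebra homomorphism on the polynomial $L$-algebra
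$A^{\otimes n}\otimes L$, and it sends the indeterminates to the
divided derivatives
\[
\frac1{k!}\,\xi_a^{(k)}(z_i)\qquad(a=e,f;\ \ 1\le i\le n;\ \ k\ge0).
\]
We must show that these are algebraically independent over $L$.

Let $\Phi$ be a polynomial relation over $L$ among those with $k<s$. For
a pair $p=(p_e,p_f)$ of polynomials in one variable over $L$, each of
degree less than $ns$, put
\[
\tau(p)=\Big(\frac1{k!}\,p_a^{(k)}(z_i)\Big)_{a,\ i,\ k<s}\in L^{2ns}.
\]
The $z_i$ are distinct elements of $L$, and a nonzero polynomial of
degree less than $ns$ cannot vanish to order $s$ at all of them. Hence,
identifying $p$ with its list of coefficients, $\tau$ is a linear
automorphism of $L^{2ns}$.

If $p$ has complex coefficients, then $\xi_a(x)\mapsto p_a(x)$ defines an
algebra homomorphism $A\to\C$. Applying it coefficientwise to the
relation gives $\Phi(\tau(p))=0$. Thus the polynomial $\Phi\circ\tau$
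vanishes on $\C^{2ns}$. As $\C$ is infinite, $\Phi\circ\tau=0$, and so
$\Phi=0$.
\end{proof}

We can now prove the main theorem, which combines Theorems 2.12 and 4.10
of \cite{li-inf}.

\begin{thm}\label{tmain}
Let $q$ be a nonzero complex number.
\begin{enumerate}
\item[(1)] The module $V_q$ has a unique weak quantum vertex algebra
structure with vacuum vector $\vac$ such that $Y(a,z)=a(z)$ for
$a=e,f,h$. This structure is nondegenerate.
\item[(2)] Every $DY_q(sl_2)$-module $W$ has a unique $V_q$-module
structure such that $Y_W(a,z)=a(z)$ for $a=e,f,h$.
\item[(3)] Every $DY_q^\infty(sl_2)$-module $W$ has a unique structure of
a $V_q$-module-at-infinity such that $Y_W(a,z)=a(z)$ for $a=e,f,h$.
\end{enumerate}
\end{thm}

\begin{proof}
Existence and nondegeneracy follow from (\ref{egen}) and Propositions
\ref{pmodule}, \ref{pwqva} and \ref{pnondeg}.

For uniqueness, consider any structure of the stated kind, with $W=V_q$
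in case (1). Take $u=a\in\{e,f,h\}$ in (\ref{eassoc}) in cases (1) and
(2), and in (\ref{eF}) in case (3). For $v\in V_q$ and $w\in W$, the
series $Y_W(a(z_0)v,z_2)w$ lies in $W((z_2^\eps))((z_0))$, where
$(z_0+z_2)^l$ and $z_0^k$ can be cancelled. So $Y_W(v,z)$ determines
$Y_W(a(m)v,z)$ for all $m\in\Z$. Since $Y_W(\vac,z)=1$ and $\vac$
generates $V_q$, the whole map $Y_W$ is determined.
\end{proof}

\begin{rem}
The proof of Proposition \ref{pwqva} also displays the operator that
makes $V_q$ a quantum vertex algebra in the sense of \cite{li-inf}.
Identity (\ref{ejacobi}) holds with
$\sum_iv^{(i)}\otimes u^{(i)}\otimes\rho_i(z)=\cS(z)(v\otimes u)$, where
\[
\cS(z)\big(\xi(\y)\otimes\xi(\x)\big)
=\prod_{a_i=b_j}g_{a_i}(x_i-y_j-z)\cdot\xi(\y)\otimes\xi(\x).
\]
This operator is unitary because $g_a(x)g_a(-x)=1$. It satisfies the
quantum Yang--Baxter equation because both sides of that equation
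multiply $\xi(\x^1)\otimes\xi(\x^2)\otimes\xi(\x^3)$ by the same three
scalar series.
\end{rem}

\end{document}
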